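\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\sC{{\mathcal C}}
\newcommand\sD{{\mathcal D}}
\newcommand\sO{{\mathcal O}}
\newcommand\sS{{\mathcal S}}
\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bF{{\mathbb F}}
\newcommand\NE{\overline{NE}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Curves on non-projective Moishezon threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

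\maketitle

\section*{Introduction}

On a projective manifold the degree of a curve depends only on its homology class. Consequently the effective curves in a given class form a compact space, and the multiplicities of their components grow at most linearly with the class. Both properties fail on Hironaka's threefolds [Ha77, App.~B], which contain an effective curve homologous to zero. Something of this survives on every non-projective Moishezon threefold: by Peternell [Pe86] there are an irreducible curve $C$ and a positive closed current $T$ such that $C+T$ is homologous to zero. Since $T$ is a transcendental object, it is natural to ask what can be seen with algebraic curves alone.

\begin{problem}\label{prob} Let $X$ be a Moishezon threefold. If the effective curves in every homology class form a compact space, is $X$ projective? More generally, how fast must the multiplicities grow with the class when $X$ is not projective?
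\end{problem}

The following criteria for projectivity are available:
\begin{itemize}
\item the absence of a relation $[C+T]=0$ as above [Pe86], which refines the K\"ahler criterion of Harvey and Lawson [HL83];
\item Kleiman's criterion, proved for Moishezon threefolds by Koll\'ar [Ko91, 5.1.3] and in all dimensions by Villalobos-Paz [VP21];
\item Seshadri's criterion, in which Koll\'ar [Ko21] replaced the line bundle by an arbitrary rational cohomology class.
\end{itemize}
These are statements on closed cones or linear inequalities. On a non-projective threefold they yield effective cycles $nC+Z_n$ whose classes have size $o(n)$, with no estimate for the rate.

In this paper we obtain a power saving on all Moishezon threefolds, and a constant class on many of them. We fix a norm on $H_2(X,\bR)$.

\begin{theorem}\label{main} Let $X$ be a smooth Moishezon threefold which is not projective. Then there are an irreducible curve $C\subset X$ and effective integral $1$-cycles $Z_n$, $n\geq1$, such that
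$$\Vert [nC+Z_n]\Vert=O(n^{2/3}).$$
In the following cases the $Z_n$ can be chosen so that all the cycles $nC+Z_n$ have the same class in $H_2(X,\bZ)$.
\begin{enumerate}
\item $X$ carries a nef class $L$ with $L^3>0$, e.g.\ $X$ is a modification of a projective variety;
\item $X$, or a finite \'etale cover of $X$, has a non-constant holomorphic map to a projective variety, e.g.\ $q(X)>0$;
\item $X$ carries a nef class $L$ with $K_X\cdot L^2<0$.
\end{enumerate}
\end{theorem}

For an irreducible curve $C$, let $m_C(r)$ be the supremum of the multiplicities of $C$ in effective $1$-cycles whose class has norm at most $r$.

\begin{corollary}\label{cor} A smooth Moishezon threefold $X$ is projective if and only if $m_C(r)=o(r^{3/2})$ for every irreducible curve $C$. In the cases (1)--(3) above, $X$ is projective if and only if the space of effective $1$-cycles in each homology class is compact.
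\end{corollary}

The main work is an approximation theorem on projective threefolds, which may be of independent interest. For divisors, the corresponding statement holds with a bounded error, by Nakayama [Na04, V.1.4].

\begin{theorem}\label{approx} Let $Y$ be a smooth projective threefold and $\gamma\in\NE(Y)$. Then there are effective integral $1$-cycles $Z_n$ with $\Vert[Z_n]-n\gamma\Vert=O(n^{2/3})$.
\end{theorem}

The proof of Theorem \ref{approx} occupies \S2--4. Theorem \ref{main} and its corollary are deduced in \S5. An example in \S6 shows that the constant class in Theorem \ref{main} cannot always be taken to be zero.

We do not settle the first question of Problem \ref{prob} for all threefolds. Outside the cases (1)--(3) we only prove the growth estimate, and we do not know whether its exponent is optimal; see Remark \ref{rest}.

\tableofcontents

\section{Conventions and known results}

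We work over $\bC$. Moishezon threefolds are compact, connected and smooth, and cycles have integral coefficients. A {\it nef class} on a Moishezon manifold is a real combination of first Chern classes which has non-negative degree on all curves. If $V$ is a projective manifold, we regard $N_1(V)$ as a subspace of $H_2(V,\bR)$. All vector spaces carry fixed norms.

\begin{definition} Let $V$ be a projective manifold and $\gamma\in\NE(V)$.
\begin{enumerate}
\item $\gamma$ is movable, if $D\cdot\gamma\geq0$ for all effective divisors $D$.
\item Let $0\leq a<1$. We say that $\gamma$ has order $a$, if there are effective $1$-cycles $Z_t$, for all real $t\geq1$, such that $\Vert[Z_t]-t\gamma\Vert=O(t^a)$.
\end{enumerate}
\end{definition}

The first name is justified by [BDPP13], but only the definition will be used. A non-zero movable class is positive on every big class, since a big class is the sum of an ample and an effective one.

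The classes of order $a$ form a convex cone. This cone contains the classes of all curves and increases with $a$. Push-forward under a morphism of projective manifolds preserves the order.

We need the following form of Seshadri's criterion [Ko21, \S1].

\begin{theorem}[Koll\'ar]\label{sesh} Let $X$ be a Moishezon manifold. Suppose that there are $\Theta\in H^2(X,\bQ)$ and $\epsilon>0$ such that $\Theta\cdot\Gamma\geq\epsilon\mult_x\Gamma$ for all irreducible curves $\Gamma$ and all $x\in\Gamma$. Then $X$ is projective.
\end{theorem}

By Moishezon [Mo66], a Moishezon manifold becomes projective after finitely many blow-ups with smooth centers. The next statement is essentially Peternell's theorem; compare also [Ko91, \S5]. We include a proof because we need the class on the projective model.

\begin{proposition}\label{rel} Let $X$ be a non-projective Moishezon threefold and $\pi:Y\to X$ a modification with $Y$ smooth and projective. Then there are an irreducible curve $C\subset X$ and $\gamma\in\NE(Y)$ such that $[C]+\pi_*\gamma=0$ in $H_2(X,\bR)$.
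\end{proposition}

\begin{proof} Let $W\subset X$ be the set over which $\pi$ is not an isomorphism. Then $\dim W\leq1$; let $C_1,\dots,C_r$ be the irreducible curves in $W$. Let $H$ be a general very ample divisor on $Y$, and let $\sC\subset\NE(Y)$ be the closed convex cone generated by the curves which are not contained in $\pi^{-1}(W)$. The set
$$\Sigma=\Big\{\pi_*\gamma+\sum c_j[C_j]\ \Big\vert\ \gamma\in\sC,\ c_j\geq0,\ H\cdot\gamma+\sum c_j=1\Big\}$$
is compact and convex.

Suppose that $0\notin\Sigma$. Then some $\Theta\in H^2(X,\bQ)$ satisfies $\Theta\geq1$ on $\Sigma$. Thus $\Theta\cdot C_j\geq1$, and $\Theta\cdot\Gamma\geq H\cdot\hat\Gamma$ for any other irreducible curve $\Gamma$, where $\hat\Gamma$ is the strict transform. Choose a K\"ahler form $\omega_Y\in c_1(H)$ and a hermitian form $\omega$ on $X$ with $\pi^*\omega\leq\omega_Y$. By Lelong's inequality there is a constant $b$, independent of $\Gamma$ and $x$, such that
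$$\mult_x\Gamma\leq b\int_\Gamma\omega\leq b\,H\cdot\hat\Gamma\leq b\,\Theta\cdot\Gamma.$$
The $C_j$ are finite in number, so $X$ is projective by (\ref{sesh}), contrary to our assumption.

Hence we have a relation $\pi_*\gamma+\sum c_j[C_j]=0$ with $H\cdot\gamma+\sum c_j=1$. Write $\pi^*\pi_*H=H+F$, with $F$ effective and supported in $\pi^{-1}(W)$. Then $F\cdot\gamma\geq0$. If all $c_j$ were zero, we would obtain
$$1=H\cdot\gamma=\pi_*H\cdot\pi_*\gamma-F\cdot\gamma\leq0.$$
So we may assume $c_1>0$. Every $C_j$ is the image of a curve in $Y$, hence the terms with $j\geq2$ can be absorbed into $\gamma$. It remains to divide by $c_1$.
\end{proof}

Finally we recall how to round a nef class.

\begin{lemma}\label{round} Let $V$ be a projective manifold. There is a constant $c$ such that for every nef class $P$ there is a very ample divisor $B$ with $\Vert B-P\Vert\leq c$.
\end{lemma}

\begin{proof} Choose $c'$ such that every real class is within distance $c'$ of an integral one, and a divisor $A$ such that $A+v$ is ample whenever $\Vert v\Vert\leq c'$. Let $P'$ be a divisor with $\Vert P'-P\Vert\leq c'$, so that $P'+A$ is ample. Let $H$ be very ample and $d=\dim V$. By Kodaira vanishing and Castelnuovo--Mumford regularity, $K_V+dH+P'+A$ is spanned. We take $B=K_V+(d+1)H+P'+A$.
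\end{proof}

\section{Classes carried by surfaces}

Every class in the Mori cone is a finite sum of classes on extremal rays, so it is enough to study these. We first dispose of the rays which are not movable.

\begin{lemma}\label{carry} Let $V$ be a projective manifold of dimension $2$ or $3$, and let $\alpha$ span an extremal ray of $\NE(V)$. Suppose that $S\cdot\alpha<0$ for a prime divisor $S$, and let $\mu:\hat S\to S$ be a desingularization. Then $\alpha\in\mu_*\NE(\hat S)$.
\end{lemma}

\begin{proof} Write $\alpha=\lim(\alpha_i'+\alpha_i'')$, where $\alpha_i'$ is a positive real combination of curves in $S$ and $\alpha_i''$ is a positive real combination of curves not in $S$. The degrees with respect to an ample divisor $H$ are bounded. So we may assume that $\alpha_i'\to\alpha'$ and $\alpha_i''\to\alpha''$. Both limits are non-negative multiples of $\alpha$. As $S\cdot\alpha''\geq0$, we get $\alpha''=0$ and $\alpha=\lim\alpha_i'$. If $S$ is a curve, we are done.

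Let $S$ be a surface. Then $\alpha_i'=\mu_*\beta_i$, where $\beta_i$ is a positive combination of curves not contracted by $\mu$. By Kodaira's lemma $\mu^*H=A+F$, with $A$ ample and $F$ an effective $\bQ$-divisor. Since $F$ has finitely many components, there is a constant $c$ with $A\cdot\Gamma\leq c\,\mu^*H\cdot\Gamma$ for all irreducible curves $\Gamma$ not contracted by $\mu$. Hence the $\beta_i$ are bounded, and any limit point maps to $\alpha$.
\end{proof}

\begin{proposition}\label{surf} \
\begin{enumerate}
\item On a smooth projective surface $S$, every class in $\NE(S)$ has order $0$.
\item On a smooth projective threefold, an extremal class which is not movable has order $0$.
\end{enumerate}
\end{proposition}

\begin{proof} (1) By (\ref{carry}), an extremal class $\alpha$ is nef or a multiple of the class of a curve. In the first case apply (\ref{round}) to $t\alpha$; the second case is clear.

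(2) follows from (\ref{carry}) and (1).
\end{proof}

\begin{proposition}\label{fibre} Let $Y$ be a smooth projective threefold, $f:Y\to Z$ a morphism onto a projective variety of positive dimension, and $A$ ample on $Z$. Let $\alpha$ be movable with $f^*A\cdot\alpha=0$. Then $\alpha$ has order $0$.
\end{proposition}

\begin{proof} We may assume $\alpha\neq0$. Then $f^*A$ is not big, so a general fiber $F$ is a disjoint union of smooth curves or of smooth surfaces. Let $\sC_F\subset N_1(Y)$ be the image of $\NE(F)$. This cone is closed, because an ample divisor on $Y$ stays ample on $F$. By (\ref{surf}) it suffices to prove that $\alpha\in\sC_F$.

Otherwise there is a real class $D$ which is non-negative on $\sC_F$ and negative on $\alpha$. After adding a small ample class, perturbing and scaling, $D$ is a divisor with $D\vert_F$ ample and $D\cdot\alpha<0$. Since ampleness is open, $D$ is $f$-big. Hence $D+mf^*A$ is big for large $m$; see e.g.\ the proof of [CCP08, 2.4]. But this divisor is negative on the movable class $\alpha$, which is absurd.
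\end{proof}

\section{Numerical dimension two}

In this section and the next, $Y$ is a smooth projective threefold and $H$ is a very ample divisor on $Y$. As in [CCP08, 1.4], we are left with a movable class $\alpha\neq0$ on which some nef class $L\neq0$ vanishes. Then $L$ is not big, so that $L^3=0$. We distinguish whether the class $L^2\in N_1(Y)$ is zero or not.

\begin{proposition}\label{two} Let $L$ be nef with $L^3=0$ and $L^2\neq0$. Then every movable class $\alpha$ with $L\cdot\alpha=0$ is a non-negative multiple of $L^2$, and $L^2$ has order $1/2$.
\end{proposition}

\begin{proof} Let $D$ be a real class with $L^2\cdot D>0$, and write $D=A-A'$ with $A,A'$ ample. For small $\epsilon>0$ we have
$$(L+\epsilon A)^3-3(L+\epsilon A)^2\cdot\epsilon A'=3\epsilon\,L^2\cdot D+O(\epsilon^2)>0.$$
By Siu's criterion [La04, 2.2.15], $L+\epsilon D$ is big. Hence $D\cdot\alpha\geq0$. So the linear form $\alpha$ is non-negative on the open half-space defined by $L^2$, which gives the first claim.

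By (\ref{round}) there is a very ample divisor $B=\sqrt t\,L+O(1)$. Two general members of $\vert B\vert$ meet in a curve of class $tL^2+O(\sqrt t)$.
\end{proof}

If the canonical class is negative on $L^2$, the error term disappears.

\begin{proposition}\label{neg} Let $L$ be nef with $L^3=0$ and $K_Y\cdot L^2<0$. Then $L^2$ has order $0$.
\end{proposition}

\begin{proof} We use the theorem of Miyaoka and Mori [MM86], see also [Ko96, II.5.8]: if $B\subset Y$ is a smooth curve with $K_Y\cdot B<0$ and $N$ is a nef class, then through every point of $B$ there is a rational curve $R$ with
$$N\cdot R\leq6\,\frac{N\cdot B}{-K_Y\cdot B}.$$
Put $c=1+6\,(H\cdot L^2)/(-K_Y\cdot L^2)$. The curves with $H\cdot R\leq c$ have only finitely many classes. Hence we can fix $s>0$ so large that $(H+sL)\cdot R\leq c$ implies $L\cdot R=0$.

Take $N=H+sL$, and let $B$ be a general complete intersection of two multiples of a rational ample class close to $L$. Since $L^3=0$, the above bound is at most $c$. So through a general point of $Y$ there is a curve $R$ with $H\cdot R\leq c$ and $L\cdot R=0$. One of the finitely many classes occurs for a Zariski dense set of points, and this class is movable. By (\ref{two}) it is a positive multiple of $L^2$.
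\end{proof}

\section{Numerical dimension one}

Now let $L\neq0$ be nef with $L^2=0$. We do not assume that $L$ is rational or that it comes from a fibration. Nevertheless
$$q(D,D')=L\cdot D\cdot D'$$
behaves like the intersection form of a fiber. We have $q(H,H)>0$. By the Hodge index theorem for $L+\epsilon H$ and a passage to the limit, $q$ has only one positive eigenvalue. So $q$ is negative semi-definite on the orthogonal complement $H^\perp$ of $H$. Put
$$\mathcal P=\{M\in N^1(Y)\ \vert\ q(M,M)\geq0,\ q(M,H)>0\}.$$
The Cauchy--Schwarz inequality on $H^\perp$ gives
$$q(M,N)\geq0\quad\text{for } M\in\mathcal P\text{ and } N\text{ nef}. \eqno(*)$$

Siu's criterion is too weak in this situation, and we need sections of a given divisor rather than of its multiples. The following is the key step.

\begin{proposition}\label{key} Let $M\in\mathcal P$. Then there is a number $a>0$ and, for all large real $k$, an effective divisor $D_k$ with
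$$D_k=ak^2L+kM+O(1)\quad\text{in }N^1(Y).$$
\end{proposition}

\begin{proof} Put $\delta=q(M,H)>0$. The number $a$ will be fixed at the end. All constants $b_i$ and all $O$-constants depend only on $Y,H,L,M$, and in particular not on $a$. The meaning of ``$k$ large'' may depend on $a$.

Rounding and adding a fixed ample divisor, we find a divisor
$$D=ak^2L+kM+u$$
such that $u=O(1)$ and $u-\frac12K_Y-H$ is nef. We shall prove that $h^0(D)>0$.

\vskip .2cm\noindent
(a) {\it The Euler characteristic.} Riemann--Roch can be written as
$$\chi(D)=\tfrac16\big(D-\tfrac12K_Y\big)^3+\tfrac1{24}\big(2c_2(Y)-K_Y^2\big)\cdot\big(D-\tfrac12K_Y\big).$$
Put $w=kM+u-\frac12K_Y$. As $L^2=0$, the cube equals $3ak^2q(w,w)+w^3$. By $(*)$,
$$q(w,w)\geq2k\,q(M,u-\tfrac12K_Y)\geq2k\delta.$$
Since $w=O(k)$, we obtain
$$\chi(D)\geq a\delta k^3-b_1k^3-b_1ak^2. \eqno(1)$$

\vskip .2cm\noindent
(b) {\it Reduction to a surface.} Fix a smooth $S\in\vert H\vert$. Choose a positive integer $m=O(k)$ such that $kM+u-K_Y+mH$ is ample. Since $L$ is nef, Kodaira vanishing gives $H^2(Y,D+mH)=0$. The restriction sequences to $S$ then yield
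$$h^2(Y,D)\leq\sum_{j=1}^m h^1\big(S,(D+jH)\vert_S\big). \eqno(2)$$
We claim that each term is $O(k^2)$ for large $k$.

\vskip .2cm\noindent
(c) {\it Proof of the claim.} Let $a_0>0$ be a constant, to be chosen in a moment, and let $k\geq a_0/a$. By (\ref{round}) there is a very ample divisor
$$B=(ak^2-a_0k)L+O(1).$$
For $1\leq j\leq m$ define a divisor $G$ on $S$ by
$$(D+jH)\vert_S=K_S+B\vert_S+G.$$
Its class is $(a_0kL+w')\vert_S$, where $w'=kM+jH+O(1)$. Thus $w'=O(k)$, and $q(w',H)\geq\delta k/2$ for large $k$. Consequently
$$G^2\geq(a_0\delta-b_2)k^2,\qquad G\cdot H\geq\big(a_0\,q(H,H)-b_2\big)k,$$
with $b_2$ independent of $a_0$. We fix $a_0$ such that both brackets are positive. Now the class of $G$ is $O(k)$. For large $k$ we have $\chi(S,G)>0$ and $(K_S-G)\cdot H<0$. So we may take $G$ to be a non-zero effective divisor.

We have $H^0(S,-B)=H^1(S,-B)=0$. Hence Serre duality and the restriction sequence to $G$ give
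$$h^1(S,K_S+B+G)=h^1(S,-B-G)=h^0(G,\sO_G(-B)).$$
A general section of $B$ embeds $\sO_G(-B)$ into $\sO_G$. So this number is at most
$$h^0(\sO_G)\leq1+h^1(S,-G)=1+h^0(S,K_S+G)-\chi(S,-G).$$
Here $\chi(S,-G)=O(k^2)$. Moreover any divisor $N$ on $S$ satisfies $h^0(S,N)\leq(1+\vert N\cdot H\vert)^2$, as one sees by restricting $N,N-H,N-2H,\dots$ to a smooth hyperplane section. Thus $h^0(S,K_S+G)=O(k^2)$, and the claim follows.

\vskip .2cm\noindent
(d) {\it Conclusion.} By (2) and the claim, $h^2(Y,D)\leq b_3k^3$ for large $k$. Together with (1) this gives
$$h^0(D)\geq\chi(D)-h^2(D)\geq(a\delta-b_1-b_3)k^3-b_1ak^2.$$
Choose $a>(b_1+b_3)/\delta$. Then the right hand side is positive for large $k$.
\end{proof}

\begin{corollary}\label{one} Every movable class $\alpha$ with $L\cdot\alpha=0$ has order $2/3$.
\end{corollary}

\begin{proof} We may assume $\alpha\neq0$. For $M\in\mathcal P$, Proposition \ref{key} gives
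$$0\leq D_k\cdot\alpha=k\,M\cdot\alpha+O(1).$$
Hence $\alpha$ is non-negative on $\mathcal P$. If $v$ lies in the radical of $q$, then $H+sv\in\mathcal P$ for all real $s$, so that $v\cdot\alpha=0$. Therefore $\alpha=L\cdot M$ for some real class $M$.

We check that $M\in\mathcal P$. First, $q(M,H)=H\cdot\alpha>0$. Write $M=xH+v$ with $x>0$ and $v\in H^\perp$. If $q(v,v)=0$, there is nothing more to prove. Otherwise let $s>0$ be given by $q(H,H)+s^2q(v,v)=0$. Then $H+sv\in\mathcal P$, hence
$$0\leq(H+sv)\cdot\alpha=x\,q(H,H)+s\,q(v,v).$$
This inequality is equivalent to $x^2q(H,H)\geq-q(v,v)$, i.e.\ to $q(M,M)\geq0$.

For large $t$ put $k=t^{1/3}$, and take the divisor $D_k$ which (\ref{key}) attaches to this $M$. By (\ref{round}) there is a very ample divisor $B=k^2L+O(1)$. A general member of $\vert B\vert$ cuts out on $D_k$ an effective $1$-cycle. Since $L^2=0$, its class is
$$\big(ak^2L+kM+O(1)\big)\cdot\big(k^2L+O(1)\big)=k^3L\cdot M+O(k^2)=t\alpha+O(t^{2/3}).$$
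\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}] We must show that every extremal class $\alpha$ has order $2/3$. This is clear if $\rho(Y)=1$, and it follows from (\ref{surf}) if $\alpha$ is not movable. In the remaining case $\alpha$ is movable and lies on the boundary of $\NE(Y)$. So $L\cdot\alpha=0$ for some nef class $L\neq0$, and $L^3=0$. We conclude by (\ref{two}) if $L^2\neq0$ and by (\ref{one}) if $L^2=0$.
\end{proof}

\section{Moishezon threefolds}

\begin{proof}[Proof of Theorem \ref{main}] Take $\pi:Y\to X$, $C$ and $\gamma$ as in (\ref{rel}). Suppose that $\gamma$ has order $a$, with approximating cycles $Z_n'$, and put $Z_n=\pi_*Z_n'$. Then
$$[nC+Z_n]=\pi_*\big([Z_n']-n\gamma\big)=O(n^a).$$
By Theorem \ref{approx} we can always take $a=2/3$, which proves the first assertion.

If we can take $a=0$, then the cycles $nC+Z_n$ have only finitely many classes in $H_2(X,\bZ)$. One class $\beta$ occurs for infinitely many $n$. Given any $n$, choose $n'\geq n$ with $[n'C+Z_{n'}]=\beta$, and replace $Z_n$ by $(n'-n)C+Z_{n'}$. Then all our cycles have class $\beta$.

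Write $\gamma=\sum\alpha_i$ with extremal classes $\alpha_i\neq0$. By (\ref{surf}), $\gamma$ has order $0$ as soon as the movable $\alpha_i$ do. If $L$ is nef on $X$, then all terms in
$$L\cdot C+\sum\pi^*L\cdot\alpha_i=0$$
are non-negative. Hence $\pi^*L\cdot\alpha_i=0$ for all $i$.

\vskip .2cm\noindent
(1) If $L^3>0$, then $\pi^*L$ is big. So no $\alpha_i$ is movable.

\vskip .2cm\noindent
(2) Let $f:X\to Z$ be a holomorphic map onto a projective variety of positive dimension. We take for $L$ the pull-back of an ample divisor and apply (\ref{fibre}) to $f\circ\pi$. This covers the case $q(X)>0$, because the Albanese torus of a Moishezon manifold is projective.

Suppose next that the map exists only on a finite \'etale cover $h:X'\to X$. Then $X'$ is not projective, since the norm of an ample line bundle on $X'$ would be ample on $X$. So we have cycles $nC'+Z_n'$ of constant class on $X'$. Their images have constant class on $X$ and contain the curve $h(C')$ at least $n$ times.

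\vskip .2cm\noindent
(3) By (1) we may assume $L^3=0$. The exceptional divisors of $\pi$ are mapped to curves or points, hence
$$K_Y\cdot(\pi^*L)^2=K_X\cdot L^2<0.$$
By (\ref{two}) and (\ref{neg}), the movable $\alpha_i$ have order $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}] If $X$ is projective, then $m_C(r)=O(r)$, and the cycles in a given class form a union of connected components of a Chow variety. Suppose that $X$ is not projective. Then Theorem \ref{main} gives a curve $C$ and a constant $c$ with $m_C(cn^{2/3})\geq n$ for all $n$. In the cases (1)--(3) it gives cycles in one class whose volumes, with respect to a hermitian metric, tend to infinity. The volume is a continuous function on the cycle space, so the cycles in this class do not form a compact space.
\end{proof}

\begin{remark}\label{rest} Let $X$ be a non-projective Moishezon threefold whose spaces of curves are compact in every class, if such a threefold exists. The proof shows that one of the $\alpha_i$ is movable and not of order $0$. By \S3 and \S4 this class has the form $L^2$ or $L\cdot M$, where $L$ is a nef class on $Y$ with $L^3=0$ which is not the pull-back of an ample divisor under a morphism. To complete the solution of Problem \ref{prob} one would have to understand the curves close to such rays. Complete intersections only give the error terms above.
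\end{remark}

\section{An example}

One might hope that the constant class in Theorem \ref{main} can always be taken to be zero, as in Hironaka's examples. We show that this fails already for modifications of $\bP_3$. So the error terms in (\ref{surf}) cannot be avoided. The source of the example is a variant of Nagata's theorem on sixteen points [Na59].

\begin{lemma}\label{nagata} There are distinct points $p_1,\dots,p_{16}\in\bP_2$ and a line containing exactly the first four of them, with the following property. On the blow-up $S$ of these points the class $\xi=4h-\sum e_i$ is nef, and the strict transform $\ell$ of the line is the only irreducible curve orthogonal to $\xi$.
\end{lemma}

\begin{proof} Let $Q=\{F=0\}$ be a smooth quartic, and let a line meet it transversally in $p_1,\dots,p_4$. Choose $p_5,\dots,p_{16}\in Q$ very general. Then no non-trivial integral combination of these twelve points lies in the subgroup of $\Pic(Q)$ generated by $p_1,\dots,p_4$. Moreover $Q$ is the only quartic through $p_1,\dots,p_{15}$.

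On the blow-up $S_0$ the curve $Q$ has class $\xi$ and square $0$, so $\xi$ is nef. The normal bundle $\eta$ of $Q$ is not torsion. Let $\Gamma\neq Q$ be an irreducible curve of class $dh-\sum m_ie_i$ with $\xi\cdot\Gamma=0$. It is disjoint from $Q$, so our choice of points forces $m_i=0$ for $i\geq5$. Then $d>0$ and $m_1+\dots+m_4=4d$. Hence $\Gamma\cdot\ell=-3d<0$ and $\Gamma=\ell$.

Now move $p_{16}$ along a line transversal to $Q$, with parameter $t$. We obtain a family $\sS$ of surfaces $S_t$, and we let $S$ be a very general member. The class of any irreducible curve $\Gamma\subset S$ is effective on all fibers. So it is the class of an effective divisor $\sD$, defined in a neighbourhood of $S_0$ and not containing $S_0$. In particular $\xi\cdot\Gamma\geq0$.

Suppose that $\xi\cdot\Gamma=0$ and $\Gamma\neq\ell$. Then $\sD\vert_{S_0}=mQ+b\ell$. As $0\leq\Gamma\cdot\ell=-3b$, we have $b=0$ and $m\geq1$. The conormal bundle of $Q$ in $\sS$ is an extension
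$$0\to\sO_Q\to N^*\to\eta^{-1}\to0.$$
Let $k\leq m$ be the multiplicity of $\sD$ along $Q$. The leading term of an equation of $\sD$ is a non-zero section of $S^kN^*\otimes\eta^m$. This bundle is filtered with quotients $\eta^{m-j}$, $0\leq j\leq k$. Since $\eta$ is not torsion, $k=m$ and the section has non-zero image in the last quotient $\sO_Q$. Locally, with $Q=\{y=t=0\}$, it is thus a unit times $y^m+cy^{m-1}t+\cdots$, and the forms $y+ct/m$ define a splitting of the extension.

This splitting means that $Q$ deforms to first order with $t$. So some quartic $F+tF'$ vanishes modulo $t^2$ at $p_1,\dots,p_{15}$ and at the moving point. Then $F'$ is a multiple of $F$, which contradicts the transversality of the motion.
\end{proof}

\begin{proposition} There is a smooth non-projective modification $X\to\bP_3$ on which no non-zero effective $1$-cycle is homologous to zero.
\end{proposition}

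\begin{proof} (a) Let $Y_0$ be the blow-up of the origin $p\in\bC^3\subset\bP_3$. In the exceptional plane we place the points $p_i$ of (\ref{nagata}). Let $g$ be a polynomial of degree $16$ with simple zeros $s_i$. Let $v:\bC\to\bC^3$ be a general polynomial map of large degree with $[v(s_i)]=p_i$ and $v'(s_i)=0$. By the usual dimension count, $s\mapsto g(s)v(s)$ lifts to an embedding $\bP_1\to Y_0$. Its image $A$ meets the exceptional plane exactly in the points $p_i$, where it is tangent to the fibers of the projection $Y_0\to\bP_2$.

Let $Y$ be the blow-up of $Y_0$ along $A$, with exceptional divisor $E$. The strict transform of the plane is $S$. The space $N^1(Y)$ is generated by the hyperplane class of $\bP_3$, by $S$ and by $E$. These classes restrict on $S$ to $0$, $-h$ and $\sum e_i$. Hence
$$\xi=4\ell\quad\text{in }N_1(Y).$$
The divisor $L=-4S-E$ restricts to $\xi$ on $S$ and has degree $1$ on the ruling lines of $E$. In $Y_0$ the line has normal bundle $\sO(1)\oplus\sO(-1)$, and $A$ meets it four times in the direction of the second summand. Therefore $N_{\ell/Y}=\sO(-3)\oplus\sO(-1)$.

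\vskip .2cm\noindent
(b) Blow up $\ell$. The exceptional divisor is $E_1\simeq\bF_2$. Its negative section $\ell_1$ is disjoint from the strict transform of $S$. The normal bundle of $\ell_1$ is an extension of $\sO(-1)$ by $\sO(-2)$, and hence splits. Blow up $\ell_1$ to obtain a threefold $Y_2$ with exceptional divisor $E_2\simeq\bF_1$. We keep the names $S$, $E_1$ and $L$ on $Y_2$. The negative section $\ell_2$ of $E_2$ has normal bundle $\sO(-1)^{\oplus2}$ and is disjoint from $S$ and $E_1$.

Let $f_i$ be a ruling line of $E_i$ and $\sigma=E_1\cap E_2$. Then $\sigma$ is the negative section of $E_1$, and $\sigma=\ell_2+f_2$ on $E_2$. The pair of divisors $(E_1+E_2,E_2)$ has degrees
$$(-1,-1)\ \text{on }\ell_2,\quad(-1,1)\ \text{on }f_1,\quad(0,-1)\ \text{on }f_2,\quad(0,0)\ \text{on }\xi.$$
Since $\ell_2$ maps isomorphically to $\ell$, the classes $\ell_2,f_1,\sigma$ are linearly independent in $N_1(Y_2)$, and
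$$\tfrac14\xi=\ell_2-f_1-2f_2=3\ell_2-f_1-2\sigma.$$

\vskip .2cm\noindent
(c) Let $X$ be the flop of $\ell_2$, with flopped curve $\ell^+$. It is a smooth modification of $\bP_3$, on which $E_2$ has become a plane $E_2^+$ containing $\sigma$ as a line. Strict transform of divisors identifies $N_1(X)$ with $N_1(Y_2)$. Curves disjoint from $\ell_2$ keep their class, and $\ell^+=-\ell_2$. So on $X$
$$\tfrac14\xi+3\ell^++f_1+2\sigma=0.$$
An ample divisor would be positive on each term. Hence $X$ is not projective.

Finally let $Z$ be an effective $1$-cycle homologous to zero. Its components are contracted in $\bP_3$. Since $L\cdot\ell_2=0$, the transform of $L$ on $X$ is non-negative on all such curves. By (\ref{nagata}) it vanishes only on those lying in $E_1\cup E_2^+\cup\ell^+$, so this set contains $Z$. The class of every curve in this set is a non-zero non-negative combination of $f_1$, $\sigma$ and $\ell^+$. These three classes are linearly independent, and therefore $Z=0$.
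\end{proof}

\begin{thebibliography}{BDPP13}

\bibitem[BDPP13]{BDPP13} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell: The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension. J. Algebraic Geom. 22 (2013), 201--248.

\bibitem[CCP08]{CCP08} F. Campana, J. A. Chen, T. Peternell: Strictly nef divisors. Math. Ann. 342 (2008), 565--585. (Numbers refer to the arXiv version of 2005.)

\bibitem[Ha77]{Ha77} R. Hartshorne: Algebraic geometry. Graduate Texts in Math. 52, Springer 1977.

\bibitem[HL83]{HL83} R. Harvey, H. B. Lawson: An intrinsic characterization of K\"ahler manifolds. Invent. Math. 74 (1983), 169--198.

\bibitem[Ko91]{Ko91} J. Koll\'ar: Flips, flops, minimal models, etc. Surveys in Differential Geometry 1 (1991), 113--199.

\bibitem[Ko96]{Ko96} J. Koll\'ar: Rational curves on algebraic varieties. Springer 1996.

\bibitem[Ko21]{Ko21} J. Koll\'ar: Seshadri's criterion and openness of projectivity. arXiv:2105.06242.

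\bibitem[La04]{La04} R. Lazarsfeld: Positivity in algebraic geometry I. Springer 2004.

\bibitem[MM86]{MM86} Y. Miyaoka, S. Mori: A numerical criterion for uniruledness. Ann. of Math. 124 (1986), 65--69.

\bibitem[Mo66]{Mo66} B. Moishezon: On $n$-dimensional compact complex manifolds having $n$ algebraically independent meromorphic functions I--III. Izv. Akad. Nauk SSSR Ser. Mat. 30 (1966).

\bibitem[Na59]{Na59} M. Nagata: On the 14-th problem of Hilbert. Amer. J. Math. 81 (1959), 766--772.

\bibitem[Na04]{Na04} N. Nakayama: Zariski-decomposition and abundance. MSJ Memoirs 14, 2004.

\bibitem[Pe86]{Pe86} T. Peternell: Algebraicity criteria for compact complex manifolds. Math. Ann. 275 (1986), 653--672.

\bibitem[VP21]{VP21} D. Villalobos-Paz: Moishezon spaces and projectivity criteria. Preprint, 2021.

\end{thebibliography}

\end{document}
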